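# Exact Fidelity and Correlation Hole across the Chaos to Integrability Transition in $N\times N$ Rosenzweig-Porter Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Ghosh computed the average fidelity of the $2\times2$ Rosenzweig-Porter ensemble (RPE) and studied its correlation hole numerically for large matrices. We treat the $N\times N$ problem analytically. Firstly, for the unitary class we derive the average fidelity exactly at finite $N$ and at all times. Its limit at the localization transition $\gamma=2$ is given explicitly in terms of the difference of two Poisson variables. Secondly, for all three classes $\beta=1,2,4$ and $\gamma>1$, we prove that the relative depth of the correlation hole is $K_\beta(N^{2-\gamma})+o(1)$. The function $K_\beta$ is continuous, vanishes only at the origin and tends to $\beta/(\beta+2)$ at infinity. Hence the depth converges to $1/3$, $1/2$ or $2/3$ throughout the fractal phase and to $0$ in the localized phase, and its critical exponent is exactly $\nu=1$.

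## 1. Introduction

Correlations between energy levels can be detected from the dynamics alone. In a chaotic system, the average fidelity of a localized state falls below its equilibrium value before it relaxes. The relative depth $\kappa$ of this *correlation hole* is $1/3$ for large matrices from the Gaussian orthogonal ensemble [1]. That calculation uses the independence of eigenvalues and eigenvectors, which is lost on the way to integrability.

The simplest model of this loss is the Rosenzweig-Porter ensemble (RPE) [2]. It is ergodic for $\gamma<1$, fractal for $1<\gamma<2$ and localized for $\gamma>2$ [3]. Its level correlations are known exactly in the unitary class [4, 5]. The eigenvectors of the fractal phase were described in [6, 7] and studied rigorously in [8, 9, 10]. Finite-size scaling of static quantities indicates $\nu\approx1$ at $\gamma=2$ [11, 12].

Less is known about the fidelity, which involves two eigenvalues and two eigenvectors jointly. De Tomasi et al. [13] obtained it from an ansatz for the eigenvectors, and they and Hopjan and Vidmar [14] observed its scale invariance at $\gamma=2$. Micklitz et al. [15] used a sigma model to solve the related problem of one level coupled to a Wigner-Dyson bath, and found universal ratios between the minimum and the plateau. In the critical RPE, however, the bath itself is not of Wigner-Dyson type. Das and Ghosh [16] found the exact fidelity for $N=2$. For large $N$ they observed a transition of $\kappa$ at $\gamma=2$, with fitted exponents $\nu\approx1.01,\ 1.07,\ 1.14$ in the three classes.

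In this work we extend their exact solution to every $N$ in the unitary class, and we prove the transition in all three classes. The RPE has independent centred Gaussian entries, real, complex or quaternion for $\beta=1,2,4$. Their variance is $1$ on the diagonal and $\beta/(2N^\gamma)$ off it. We multiply the matrix by $N$, which does not affect $\kappa$. Thus

$$\langle H_{nn}^2\rangle=N^2,\qquad \langle|H_{nm}|^2\rangle=s=\frac{\beta y}{2},\qquad y=N^{2-\gamma}.\tag{1}$$

The diagonal entries have density $N^{-1}\rho(x/N)$, where $\rho$ is the standard normal density. For $\gamma\ge0$ we can also write $H=A+X$. Here $X$ has density proportional to $e^{-\mathrm{Tr}X^2/2y}$, and $A=\mathrm{diag}(a_1,\dots,a_N)$ has independent Gaussian entries of variance $N^2-y$.

Let $\lambda_k$ be the eigenvalues, with Kramers pairs counted once. Let $w_k$ be the weights of the first basis state on the eigenspaces. The fidelity is

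$$R(t)=|F(t)|^2,\qquad F(t)=\sum_kw_ke^{-i\lambda_kt}.\tag{2}$$

For large $N$ we select initial states by their energy $h=H_{11}$. Fix a compact interval $J$ of positive length, and let $\langle\cdot\rangle_J$ be the average conditioned on $h\in NJ$. The equilibrium value and the depth of the hole are

$$\overline R=\Big\langle\sum_kw_k^2\Big\rangle_J,\qquad \kappa=1-\frac{\inf_{t\ge0}\langle R(t)\rangle_J}{\overline R}.\tag{3}$$

Section 2 derives the exact formula. Section 3 gives the large-$N$ results, which are proved in the appendices.

## 2. Unitary Rosenzweig-Porter Ensemble (U-RPE)

Let $\beta=2$ and $N\ge3$. Fix any real diagonal $A$, and let $r(t)$ be the average of $R(t)$ over $X$. Put $\chi(u)=\prod_{k\ge2}(u-a_k)$ and, for $t>0$,

$$B_{pq}(t)=e^{-st^2}\oint\!\!\oint\frac{du\,du'}{(2\pi i)^2}\,\frac{e^{it(u-u')}}{(u-a_1)^p(u'-a_1)^q}\left[\frac1{t^2}+\frac{s^2}{(u-u'+ist)^2}\right]\frac{\chi(u+ist)\chi(u'-ist)}{\chi(u)\chi(u')}.\tag{4}$$

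Both contours encircle all the $a_k$ counterclockwise, inside the strip $|\mathrm{Im}\,u|<st/2$. We show that **the fidelity is given exactly by**

$$r(t)=1+\int_0^t(t-t')\Big[B_{22}''+2is\,(B_{23}-B_{32})'+4s^2B_{33}\Big](t')\,dt'.\tag{5}$$

To average over $a_2,\dots,a_N$, open each contour into two horizontal lines. The ratio of polynomials in (4) is then replaced by

$$\left\langle\Big(1+\frac{ist}{u-a}\Big)\Big(1-\frac{ist}{u'-a}\Big)\right\rangle_a^{\,N-1}.\tag{6}$$

One more Gaussian integral, over $a_1$, gives the full ensemble average. The number of integrations does not grow with $N$.

**Joint density.** By translation and continuity we may assume that $a_1=0$ and that the $a_k$ are distinct. Write $\varphi_u(\lambda)=(2\pi s)^{-1/2}e^{-(\lambda-u)^2/2s}$ and $\Delta(x)=\prod_{i<j}(x_j-x_i)$.

Let $\mu_1<\dots<\mu_{N-1}$ be the eigenvalues of the minor obtained by deleting site 1. Their density is $\Delta(\mu)\det[\varphi_{a_i}(\mu_j)]_{i\ge2}/\Delta(a_2,\dots,a_N)$ [4]. In the eigenbasis of the minor, the squared couplings to site 1 are independent exponential variables of mean $s$. The change from these variables and $h$ to the $\lambda_k$ has Jacobian $\Delta(\lambda)/\Delta(\mu)$ [17]. For interlacing $\lambda$ and $\mu$ we therefore have

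$$P(\lambda,\mu)=\frac{\Delta(\lambda)\prod_k\varphi_0(\lambda_k)}{\Delta(a_2,\dots,a_N)}\det\left[\frac{\varphi_{a_i}(\mu_j)}{s\,\varphi_0(\mu_j)}\right]_{i\ge2},\qquad w_k=\frac{\prod_j(\lambda_k-\mu_j)}{\prod_{j\ne k}(\lambda_k-\lambda_j)}.\tag{7}$$

Since $r(0)=1$ and $r'(0)=0$, it suffices to find $-r''(t)=\iint e^{it(z-z')}C(z,z')\,dz\,dz'$, where

$$C(z,z')=\Big\langle\sum_{k\ne l}w_kw_l(\lambda_k-\lambda_l)^2\,\delta(z-\lambda_k)\delta(z'-\lambda_l)\Big\rangle .$$

Put $Q(\lambda)=(\lambda-z)(\lambda-z')$. By (7), the weight in this sum equals $-\prod_jQ(\mu_j)/\prod_{j\ne k,l}Q(\lambda_j)$. Its denominator cancels against a factor of $\Delta(\lambda)$.

A primitive of $Q\varphi_{a_i}/(s\varphi_0)$ is $\psi_i/(a_i\varphi_0)$, where

$$\psi_i=\varphi_{a_i}\Big(Q-\frac{s}{a_i}Q'+\frac{2s^2}{a_i^2}\Big)\quad(i\ge2),\qquad \psi_1=\varphi_0 .$$

We integrate each $\mu_j$ over $(\lambda_j,\lambda_{j+1})$ and apply Andréief's identity to the $N-2$ remaining eigenvalues. For any monic polynomials $P_j$ of degree $j$, this gives

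$$C(z,z')=\frac{z-z'}{\Delta(a)}\det\Big[\psi_i(z),\ \psi_i(z'),\ \textstyle\int\psi_iP_0,\ \dots,\ \int\psi_iP_{N-3}\Big]_{i=1}^N.\tag{8}$$

**Reduction to a $2\times2$ determinant.** Define $(TP)(u)=\int\varphi_uP$ and $Y=u+s\partial_u$. Then $Y\varphi_u(\lambda)=\lambda\varphi_u(\lambda)$, and

$$u\,Q(Y)\,u^{-1}=Q(Y)-\frac suQ'(Y)+\frac{2s^2}{u^2}.\tag{9}$$

Choose $P_j=T^{-1}u^j$. Every column of (8) then has first entry $f(0)$ and remaining entries $a_i[Q(Y)u^{-1}f](a_i)$. Here $f$ runs through $\varphi_u(z),\varphi_u(z'),1,u,\dots,u^{N-3}$.

Use the column $f=1$ to clear the first row. This replaces each other $f$ by $f-f(0)$. Division by $\Delta(a)$ then gives the determinant of the coefficient vectors of the polynomials

$$\mathcal P_f=T^{-1}\mathcal I\,Q(Y)\frac{f-f(0)}u,$$

where $\mathcal I$ is Lagrange interpolation at $a_2,\dots,a_N$. The factor $T^{-1}$ may be inserted because it is unipotent.

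For $f=u^j$ we have $\mathcal P_f=QP_{j-1}$. Hence the first two polynomials, which we call $\mathcal P_z$ and $\mathcal P_{z'}$, matter only modulo $Q$. It follows that

$$C(z,z')=\mathcal P_z(z')\mathcal P_{z'}(z)-\mathcal P_z(z)\mathcal P_{z'}(z').\tag{10}$$

**Contour integrals.** We use the representations

$$(\mathcal If)(v)=\oint\frac{du}{2\pi i}\frac{\chi(v)f(u)}{\chi(u)(v-u)},\qquad (T^{-1}P)(x)=\int\frac{dv\;e^{(v-x)^2/2s}}{i\sqrt{2\pi s}}P(v),$$

with $v$ on a vertical line to the right of the $u$-contour.

The term containing $f(0)$ drops out of (10). Indeed, $Q(Y)u^{-1}$ is rational, is $O(u)$ at infinity and has its only pole at $0$. Since $\deg\chi\ge2$, the first integral reproduces it. Integration by parts in the second integral then produces the factor $Q(x)$, which vanishes for $x=z,z'$. For these two values of $x$, equation (9) gives

$$\mathcal P_z(x)=\int\frac{dv\;e^{(v-x)^2/2s}}{i\sqrt{2\pi s}}\oint\frac{du}{2\pi i}\frac{\chi(v)\varphi_u(z)}{\chi(u)(v-u)}\,\frac{s}{u^2}\Big(z'-z+\frac{2s}u\Big).$$

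Thus $C$ is a fourfold integral with Gaussian factors in $(u,v;z)$ and in $(u',v';z')$. With $\omega=z-z'$, the rest of its integrand is

$$\frac{\chi(v)\chi(v')}{\chi(u)\chi(u')}\left[\frac1{(v-u)(v'-u')}-\frac1{(v'-u)(v-u')}\right]\frac{s^2}{u^2u'^2}\Big(\omega-\frac{2s}u\Big)\Big(\omega+\frac{2s}{u'}\Big).$$

Integrate against $e^{\alpha z+\alpha'z'}$, first for large positive $\alpha,\alpha'$. The factor $\omega$ becomes $\partial_\alpha-\partial_{\alpha'}$. Move the $v$-line through $u+s\alpha$. Fourier inversion then sets $v=u+s\alpha$ and leaves the weight $e^{\alpha u+s\alpha^2/2}$. The primed variables are treated in the same way.

The transform of $C$ is entire. With thin contours, the resulting expression continues analytically to $\alpha=it$, $\alpha'=-it$ without meeting a pole. This yields $r''=B_{22}''+2is(B_{23}-B_{32})'+4s^2B_{33}$ and proves (5).

As a check, evaluating the residues in (4) for $N=2$, $A=0$, $s=1$ gives $r''=(-2+8t^2-\frac83t^4)e^{-t^2}$. Hence $r=\frac23+\frac13(1-2t^2)e^{-t^2}$, which is the result of [16] for the $2\times2$ Gaussian unitary ensemble.

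## 3. Rosenzweig-Porter Ensemble for large $N$

Now let $\beta\in\{1,2,4\}$ and fix $\epsilon\in(0,1)$. We let $N\to\infty$ along any sequence, and allow $\gamma\ge1+\epsilon$ to depend on $N$.

**Critical and localized regimes.** Suppose that $y\to y_0\in[0,\infty)$. Then $\langle R(t)\rangle_J$ converges *uniformly in $t\ge0$* to a limit that depends only on $\beta$, $J$ and $y_0$, and $\overline R$ converges to a positive limit. Consequently

$$\kappa\to K_\beta(y_0),\qquad K_\beta(0)=0,\qquad K_\beta(y_0)>0\ \text{ for }y_0>0.\tag{11}$$

These statements are proved in Appendix B.

**Fractal regime.** Suppose that $y\to\infty$, however slowly. Appendix C proves that

$$s\,\overline R\to\Big(1+\frac2\beta\Big)\Omega,\qquad s\inf_{t\ge0}\langle R(t)\rangle_J\to\frac2\beta\,\Omega,\qquad \Omega=\frac{\int_J\rho(x)^{-1}dx}{2\pi^2\int_J\rho(x)\,dx}.\tag{12}$$

The first limit is an inverse participation ratio. It agrees with the picture of [7] and, for $\beta=2$ and fixed $\gamma$, with the theorem of [10]. The second limit requires control of the fidelity at all times, including those beyond the Heisenberg time. Together they give $\kappa\to K_\beta(\infty):=\beta/(\beta+2)$.

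| Model | $N^{2-\gamma}\overline R$, $1<\gamma<2$ | $N^{2-\gamma}\inf_t\langle R\rangle_J$, $1<\gamma<2$ | $\kappa$, $1<\gamma<2$ | $\kappa$, $\gamma=2$ | $\kappa$, $\gamma>2$ |
|---|---|---|---|---|---|
| Orthogonal | $6\Omega$ | $4\Omega$ | $1/3$ | $K_1(1)>0$ | $0$ |
| Unitary | $2\Omega$ | $\Omega$ | $1/2$ | $K_2(1)>0$ | $0$ |
| Symplectic | $3\Omega/4$ | $\Omega/4$ | $2/3$ | $K_4(1)>0$ | $0$ |

*Table 1. Limits as $N\to\infty$ at fixed $\gamma$.*

**Data collapse.** The function $K_\beta$ is continuous on $[0,\infty]$. To see this, let positive finite numbers $y_k$ tend to $y_0$. Choose $N_k\to\infty$ so large that $y_k\le N_k^{1-\epsilon}$ and $\kappa$ is within $1/k$ of $K_\beta(y_k)$. Then apply (11) or (12) along this sequence. Since $[0,\infty]$ is compact, we conclude that

$$\lim_{N\to\infty}\ \sup_{\gamma\ge1+\epsilon}\Big|\kappa-K_\beta\big(e^{-(\gamma-2)\log N}\big)\Big|=0.\tag{13}$$

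This proves the collapse in the variable $(\gamma-2)(\log N)^{1/\nu}$ found numerically in [16], and it fixes $\nu=1$ in all three classes. Any $\nu>1$ would give a step function in the limit, and any $\nu<1$ a constant.

**Critical fidelity of U-RPE.** For $\beta=2$ the limit is explicit. Let $D=D_1-D_2$, where $D_1$ and $D_2$ are independent Poisson variables with means $\tau^2$ and $g\tau$. Its distribution is

$$\mathrm P(D=j)=e^{-\tau^2-g\tau}(\tau/g)^{j/2}\,\mathrm I_{|j|}\big(2\sqrt{g\tau^3}\big),$$

where $\mathrm I_j$ is the modified Bessel function. Put $c_n(\tau)=\mathrm P(D=n)-\langle(D-n-1)_+\rangle$ and

$$\mathcal R(\tau;g)=\frac{2c_2(\tau)}{\tau^4}+12\int_0^\tau\frac{c_3(u)}{u^5}du-24\int_0^\infty\min(\tau,u)\frac{c_4(u)}{u^6}du.\tag{14}$$

Appendix D derives from (5) that, for $y\to y_0\in(0,\infty)$,

$$\langle R(t)\rangle_J\to\frac{\int_J\rho(x)\,\mathcal R\big(\sqrt{y_0}\,t;\,2\pi\rho(x)\sqrt{y_0}\big)\,dx}{\int_J\rho(x)\,dx}.\tag{15}$$

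The convergence is uniform in $t$, so (15) determines $K_2$ through (3). It also gives the critical inverse participation ratio,

$$\mathcal R(\infty;g)=12\int_0^\infty\frac{c_3(u)-2c_4(u)}{u^5}\,du.\tag{16}$$

## 4. Conclusions

We have obtained the average fidelity of the unitary RPE at every size, together with its critical limit. In all three symmetry classes, the depth of the correlation hole is asymptotically a function of $N^{2-\gamma}$ alone, for a given energy window. It keeps the full Wigner-Dyson value $\beta/(\beta+2)$ in the fractal phase, although the eigenstates there are not ergodic. A hole survives at every nonzero critical coupling, and it closes over a window in $\gamma$ of width $1/\log N$.

The large-$N$ proofs do not cover $\gamma\le1$. For $\beta=1,4$ we establish the existence, continuity, positivity and end values of $K_\beta$, but no closed form. We do not treat the continuous values of $\beta$ that [16] allows for $N=2$.

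## Appendix A. Linear statistics and the Green function

In the appendices $\theta=\beta/2$, $\delta=N^{-\epsilon/3}$ and $s\le2N^{1-\epsilon}$. We write $\|\cdot\|_q$ for the $L^q$ norm over the ensemble, with $q$ arbitrary but fixed. Constants may depend on $q,\beta,\epsilon,J$.

The Schur complement formula gives

$$G(z)=\sum_k\frac{w_k}{\lambda_k-z}=\frac1{h-\Phi(z)},\qquad\Phi(z)=z+\sigma(z),\qquad\sigma(z)=s\sum_j\frac{\xi_j}{\mu_j-z}.\tag{A1}$$

The $\xi_j$ are independent Gamma variables with mean $1$ and variance $1/\theta$. The three objects $h$, $(\mu_j)$ and $(\xi_j)$ are independent.

The $\lambda_k$ solve $\Phi(\lambda)=h$, and $w_k=1/\Phi'(\lambda_k)$. Let $\mathbb E_j$ denote the average over $H_{jj}$ alone. Changing variables from $h$ to $\lambda_k$ gives the spectral averaging formula (cf. [18])

$$\mathbb E_1\,f(H)_{11}=\frac1N\int f(x)\,\rho\big(\Phi(x)/N\big)\,dx.\tag{A2}$$

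**Linear statistics.** Let $f$ be integrable with total variation $V$, and put $\|f\|_*=V+\int|f|$. We claim that

$$\Big\|\sum_kf(\lambda_k)-\int f(x)\rho(x/N)\,dx\Big\|_q\le C\big[(V\|f\|_*)^{1/2}+\delta\|f\|_*\big],\tag{A3}$$

and that the same holds for $\sum_jf(\mu_j)$ and $\sum_j\xi_jf(\mu_j)$. The proof combines the interlacing argument of [19] with a moment estimate in the style of Stein's method [20].

Let $n=\sum_j1_I(H)_{jj}$ count the eigenvalues in an interval $I$. Deleting site $j$ changes $n$ by at most one and makes it independent of $H_{jj}$. So (A2) gives $\langle n^q\rangle\le|I|\langle(n+2)^{q-1}\rangle$. Counts in unit intervals therefore have bounded moments, and $\|\sum_k|f(\lambda_k)|\|_q\le C\|f\|_*$.

Next, $|\rho(\Phi(x)/N)-\rho(x/N)|\le\min(1,|\sigma(x)|/N)$. On a unit interval $I$, estimating each pole separately gives

$$\int_I\min\Big(1,\frac{|\sigma|}N\Big)dx\le C\sqrt{\frac sN}\sum_j\frac{1+\xi_j}{1+\mathrm{dist}(\mu_j,I)}.$$

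The $L^q$ norm of the right side is at most $C\sqrt{s/N}\log N\le C\delta$. Hence the remainder $e=\sum_j\mathbb E_jf(H)_{jj}-\int f(x)\rho(x/N)dx$ satisfies $\|e\|_q\le C\delta\|f\|_*$.

Take $f$ real and $q$ even. Let $S$ be the difference in (A3), and let $S_j$ be its value with site $j$ deleted. Interlacing gives $|S-S_j|\le V$, and $S_j$ does not depend on $H_{jj}$. Therefore

$$\begin{aligned}\langle S^q\rangle&=\sum_j\big\langle\big(f(H)_{jj}-\mathbb E_jf(H)_{jj}\big)\big(S^{q-1}-S_j^{q-1}\big)\big\rangle+\langle eS^{q-1}\rangle\\&\le CV\|f\|_*(\|S\|_q+V)^{q-2}+C\delta\|f\|_*\|S\|_q^{q-1}.\end{aligned}$$

This implies (A3). Passing to the minor costs at most $V$. By the Marcinkiewicz-Zygmund inequality, inserting the $\xi_j$ costs at most $C\|\sum_j|f(\mu_j)|^2\|_{q/2}^{1/2}\le C(V\|f\|_*)^{1/2}$.

**The Green function.** Let $m_0(z)=\int\rho(x)(x-z)^{-1}dx$. This function and its derivatives are bounded on the closed upper half-plane, and $\mathrm{Im}\,m_0=\pi\rho$ on the real line.

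Write $z=E+i\eta$ with $1\le\eta\le N$. Cut $(x-z)^{-1}$ into dyadic pieces $|x-E|\sim2^k\eta$, up to distance $N^2$. Each piece has $\|f\|_*\le C$ and $V\le C/(2^k\eta)$, and the remaining tail contributes $O(1/N)$. By (A3),

$$\|\sigma(z)/s-m_0(z/N)\|_q\le C(\eta^{-1/2}+\delta\log N).\tag{A4}$$

Now fix $h=O(N)$ and let $1\le\eta\le s$. We claim that

$$\|s/\mathrm{Im}\,\Phi(z)\|_q\le C\ \text{ for }E=O(N),\qquad\|G(z)\|_q\le\frac C{s+|E-h|}\ \text{ for all }E.\tag{A5}$$

By (A4), there is $c\in(0,1)$ such that $\mathrm P(\mathrm{Im}\,\Phi(z)<cs)\le C_p\eta^{-p}$ for every $p$. Since $\mathrm{Im}\,\Phi/\eta$ decreases with $\eta$, applying this bound at height $x\eta$ gives $\mathrm P(\mathrm{Im}\,\Phi(z)<cs/x)\le C_px^{-p}$ for $1\le x\le s/\eta$. For larger $x$ the event is empty, because $\mathrm{Im}\,\Phi\ge\eta$. This proves the first bound.

For the second, use $|G|\le1/\mathrm{Im}\,\Phi$ and the identity $(h-E)G=1+(i\eta+\sigma)G$. The identity gives $|E-h|\,\|G\|_q\le1+Cs\|G\|_{2q}$. This settles $|E-h|\le N$. For $|E-h|>N$, iterate it finitely often, using $|G|\le1$ and $s\le2|E-h|^{1-\epsilon}$.

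Finally, suppose that $\eta\to\infty$ while $\zeta=(z-h)/s$ stays bounded. Then (A4) and (A5) give, uniformly,

$$\|sG(z)-\mathcal G(\zeta)\|_q\to0,\qquad\mathcal G(\zeta)=-\frac1{\zeta+m_0(h/N)}.\tag{A6}$$

With $\rho_h=\rho(h/N)$, we have on the real line

$$\mathrm{Im}\,\mathcal G=\pi\rho_h|\mathcal G|^2,\qquad \rho_h\int|\mathcal G|^4dx=\frac1{2\pi^2\rho_h^2}.\tag{A7}$$

The average of the last expression over $h\in NJ$ is $\Omega$.

## Appendix B. Critical and localized regimes

Here $s\to s_0<\infty$. The average fidelity is the Fourier transform of the probability measure

$$\mathcal M_N=\Big\langle\sum_{k,l}w_kw_l\,\delta_{\lambda_k-\lambda_l}\Big\rangle_J,$$

and $\overline R=\mathcal M_N(\{0\})$. We show that $\mathcal M_N$ converges in total variation, which gives the convergence statements of section 3.

Write $h=E+u$ with $E=\lfloor h\rfloor$. Up to $o(1)$ in total variation, $u$ is uniform on $[0,1]$ and independent of $E$. By dominated convergence we may fix $E=\lfloor Nx\rfloor$ with $x\in J$.

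**Removing distant sites.** Put $b_j=H_{jj}-E$ and order the sites $j\ge2$ by increasing $|b_j|$. A union bound shows that $|b_j|\ge j/K$ for all $j$, with probability $1-O(1/K)$. Condition on such a sequence, and take $u=0$ for now.

Put $\ell_n=s\sum_{j=2}^n1/b_j$, which is $O(\log n)$. Let $G_n$ be the resolvent, at a fixed $z$ in the upper half-plane, of $H-E+\ell_n$ restricted to the first $n$ sites. Let $v$ be the column coupling site $n+1$ to these sites, and put $b=b_{n+1}$. Then

$$(G_{n+1})_{11}=\tilde G_{11}+\frac{(\tilde Gvv^*\tilde G)_{11}}{b+\ell_{n+1}-z-v^*\tilde Gv},\qquad\tilde G=\Big(G_n^{-1}+\frac sb\Big)^{-1}=G_n-\frac sbG_n^2+O(n^{-2}).$$

The off-diagonal part of the $n\times n$ block has norm $O(\sqrt n)$ in every $L^q$. By Weyl's inequality and $|b_j|\ge j/K$, the trace norm of $\tilde G$ is $O(\sqrt n)$ in every $L^q$, and so is $v^*\tilde Gv$. The denominator above has modulus at least $\mathrm{Im}\,z$. Its reciprocal is therefore $1/b+O(n^{-3/2})$ in $L^2$, and

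$$(G_{n+1}-G_n)_{11}=b^{-1}\big(G_n(vv^*-s)G_n\big)_{11}+O(n^{-3/2})\quad\text{in }L^1.$$

The first term is a martingale difference with $L^2$ norm $O(1/n)$. Thus $\langle|(G_N-G_n)_{11}|\rangle\le C_{K,z}\,n^{-1/2}$, uniformly in $N$.

For fixed $n$, the $b_j$ converge in law to the points nearest to $0$ of a Poisson process of intensity $\rho(x)$. Hence the analytic function $(G_N)_{11}$ converges in law, locally uniformly. Its limit depends only on $\beta$, $\rho(x)$ and $s_0$.

**The limiting spectral measure.** The shifts $\ell_N$ are tight. Indeed, the terms with $|b_j|\le1$ are tight, and the rest has bounded variance and bounded mean, the mean being a truncated Hilbert transform of $\rho$. Also $\|\sigma(E+i\eta)\|_1\le C$ by (A4). Hence no spectral mass escapes to infinity.

It follows that

$$\Phi_N(z):=\Phi(E-\ell_N+z)-E=-1/(G_N)_{11}$$

converges in law to a Herglotz function $\Phi_\infty$, with $\Phi_\infty'(z)\to1$ as $\mathrm{Im}\,z\to\infty$.

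By Appendix A, the number of poles of $\Phi_N$ in a bounded interval is tight. Pass to a subsequence and use Skorokhod's representation, so that the poles also converge almost surely, to a locally finite set $\Pi$. The Herglotz representation and Vitali's theorem then give $\Phi_N\to\Phi_\infty$ locally uniformly on $\mathbb C\setminus\Pi$.

**Convergence in total variation.** For general $u$, the shifted eigenvalues solve $\Phi_N(\lambda)=u$. For all but countably many $u$, the roots of $\Phi_\infty(\lambda)=u$ avoid $\Pi$. Their weights $1/\Phi_\infty'$ sum to one, so finitely many roots carry all but an arbitrarily small weight. These roots and their weights are limits of those of $\Phi_N$ in $C^1$, locally in $u$.

For $k\ne l$, the limiting difference $\lambda_k(u)-\lambda_l(u)$ is analytic. It is not constant, since otherwise $\Phi_\infty$ would be periodic, contradicting $\Phi_\infty'\to1$. Its derivative is thus nonzero almost everywhere. On compact intervals where it is nonzero, the images of the measures $w_kw_l\,du$ have densities that converge in $L^1$. The terms $k=l$ give a convergent positive atom at $0$.

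Averaging proves that $\mathcal M_N$ converges in total variation to a measure $\mathcal M$, which is determined by the law of $\Phi_\infty$. If $s_0=0$, then $\Phi_\infty(z)=z$ and $\mathcal M=\delta_0$. Hence $K_\beta(0)=0$.

**Existence of the hole.** Let $s_0>0$. To each $\lambda_l$ with $0<|\lambda_l-\lambda_k|\le d$, assign the adjacent pole $\mu_j$ on the side of $\lambda_k$. This assignment is injective, $|\mu_j-\lambda_k|\le d$, and $w_l\le d^2/(d^2+s\xi_j)$. By (A2),

$$\mathcal M(0<|\omega|\le d)\le Cd\,\Big\langle\frac{d^2}{d^2+s_0\xi}\Big\rangle=o(d)\qquad(d\to0).$$

The limiting fidelity $R_\infty$ and its equilibrium value $\overline R_\infty$ therefore obey the sum rule

$$\lim_{\eta\downarrow0}\int_0^\infty e^{-\eta t}\big(R_\infty(t)-\overline R_\infty\big)dt=\lim_{\eta\downarrow0}\int_{\omega\ne0}\frac{\eta\,\mathcal M(d\omega)}{\eta^2+\omega^2}=0.$$

If there were no hole, monotone convergence would force $R_\infty\equiv\overline R_\infty=1$. The limiting spectral measure would then be a single atom, so $\Phi_\infty(z)-z$ would be a real constant. Since $\ell_N$ is tight, $\mathrm{Im}\,\sigma(E+i\eta)$ would tend to $0$ in probability. This contradicts (A4) for large fixed $\eta$, and (11) is proved.

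## Appendix C. Fractal regime

Here $s\to\infty$. We use the intermediate scale $L=s^{\epsilon/13}$. It satisfies $L\to\infty$, $L^{13}\le s$, $\delta L\to0$ and $Ls=o(N)$.

### C.1. Upper bound on the minimum

Take $z=E+iL$ with $E=O(N)$. Put $m(z)=\sum_k(\lambda_k-z)^{-1}$ and $\tilde m(z)=\sum_j(\mu_j-z)^{-1}$. By (A3),

$$\|\tilde m'\|_q\le CL^{-3/2},\qquad\|\Phi'\|_q\le CsL^{-3/2},\qquad\|\Phi''\|_q\le CsL^{-5/2}.$$

We first improve the bound on $\tilde m'$. We have $G'=\Phi'G^2$ and $m-\tilde m=G'/G=\Phi'G$. By symmetry between the sites, with $h$ unconditioned,

$$\langle|m'|^2\rangle=N\langle G'\,\overline{m'}\rangle=N\big\langle\Phi'G^2\,\overline{(\Phi''G+\Phi'^2G^2)}\big\rangle+N\big\langle\Phi'\,(\mathbb E_1G^2)\,\overline{\tilde m'}\big\rangle.$$

Now $N\mathbb E_1|G|^k\le C(\mathrm{Im}\,\Phi)^{1-k}$ for $k=3,4$, and $\mathbb E_1G^2=N^{-2}m_0'(\Phi/N)$. With (A5), this gives $\langle|m'|^2\rangle\le CL^{-4}+C(s/N)L^{-3}$. Interlacing gives $|m'-\tilde m'|\le CL^{-2}$, so $\langle|\tilde m'|^2\rangle=o(L^{-3})$.

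Averaging over the $\xi_j$ and using (A3) again, we obtain

$$\langle|\Phi'|^2\rangle=\langle|1+s\tilde m'|^2\rangle+\frac{s^2}\theta\Big\langle\sum_j|\mu_j-z|^{-4}\Big\rangle=\frac{s^2}{L^3}\Big(\frac{\pi\rho(E/N)}{2\theta}+o(1)\Big).$$

Since $G(z)=i\int_0^\infty e^{izt}F(t)\,dt$, Plancherel's identity gives

$$4L^3\int_0^\infty t^2e^{-2Lt}\langle R(t)\rangle_J\,dt=\frac{2L^3}\pi\int\langle|\Phi'|^2|G|^4\rangle_J\,dE=\frac{\Omega+o(1)}{\theta s}.\tag{C1}$$

In the last step we put $E=h+sx$ and used (A6) and (A7), with domination from (A5). The left side is a weighted time average of total weight one. Hence $\limsup s\inf_t\langle R(t)\rangle_J\le\Omega/\theta$.

For the matching lower bound, take an arbitrary sequence of times $t=t_N$. After passing to a subsequence, one of the cases below applies.

### C.2. Lower bound for $t\le L^{-1/2}$

Fix $h/N\in J$. If $st$ stays bounded, (A6) shows that the spectral measure, centred at $h$ and rescaled by $s$, converges in probability to a Cauchy law. Then $\langle R(t)\rangle$ stays bounded away from $0$, which is more than we need.

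If $st\to\infty$, we use an argument of Cramér-Rao type. For a smooth compactly supported $f$, put

$$S=\sum_j(\xi_j-1)e^{-i\mu_jt}f\Big(\frac{\mu_j-h}s\Big).$$

By (A3), $\langle|S|^2\rangle=(s/\theta)\big(\rho_h\int|f|^2+o(1)\big)$.

The Gamma law satisfies $\langle(\xi-1)\Psi(\xi)\rangle=\theta^{-1}\langle\xi\Psi'(\xi)\rangle$. Also $\partial G/\partial\xi_j=sG^2/(\mu_j-z)$. Inverting the Laplace transform on the line $z=E+i/t$, we get

$$\langle F\overline S\rangle=\frac s{2\pi i\theta}\int e^{-izt}\langle G^2U\rangle\,dE,\qquad U(z)=\sum_j\frac{\xi_je^{i\mu_jt}}{\mu_j-z}\,\bar f\Big(\frac{\mu_j-h}s\Big).$$

The test function in $U$ has $\|\cdot\|_*\le C\log s$ and variation at most $Ct\log s$. Since $t\le L^{-1/2}$, (A3) gives, in $L^2$ and uniformly in $E$,

$$U=\rho_h\int\frac{e^{i\mu t}\bar f((\mu-h)/s)}{\mu-z}d\mu+o(1)=2\pi i\rho_he^{izt}\bar f\Big(\frac{E-h}s\Big)+o(1).$$

To see the second equality, let $\hat f(k)=\int\bar f(x)e^{-ikx}dx$. The integral equals $ie^{izt}\int_{-st}^\infty e^{ik(E-h)/s-k/(st)}\hat f(k)\,dk$, and dominated convergence applies.

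By (A5), $s\int\|G\|_4^2\,dE\le C$. Hence (A6) gives $\langle F\overline S\rangle\to(\rho_h/\theta)\int\mathcal G^2\bar f$.

Now use $\langle|F|^2\rangle\ge|\langle F\overline S\rangle|^2/\langle|S|^2\rangle$, and let $f\to\mathcal G^2$ in $L^2$. By (A7) and Fatou's lemma in $h/N$, we obtain $\liminf s\langle R(t)\rangle_J\ge\Omega/\theta$.

### C.3. Equilibrium value and lower bound for $t\ge L^{-1/2}$

In this part we impose the window through the indicator $1_a$ of the event $a_1\in NJ$. For any fixed $c>0$, the event $|h-a_1|>cN$ has exponentially small probability. Since $R$ and $\sum w_k^2$ lie in $[0,1]$, the results for the window in $h$ follow by slightly shrinking or enlarging $J$.

Divide the energy axis into intervals $I_b$ of length $L$, with centres $E_b$. We call them blocks, and define

$$M_b=\#\{\lambda_k\in I_b\},\qquad W_b=\sum_{\lambda_k\in I_b}w_k,\qquad Z_b=\sum_{\lambda_k\in I_b}e^{-i\lambda_kt}.$$

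Since $W_b\le CL\,\mathrm{Im}\,G(E_b+iL)$, (A5) gives, at fixed $h$,

$$\|W_b\|_q\le\frac{CL}{s+|E_b-h|}.\tag{C2}$$

Blocks farther than $N$ from $NJ$ thus contribute $O(L/N)=o(1/s)$ to $\langle1_a\sum w_k^2\rangle$. From now on, sums over $b$ run over the $O(N/L)$ other blocks, and empty blocks contribute zero.

For these blocks, (A3) and interlacing give $M_b/L-\rho(E_b/N)\to0$ in $L^q$. They also give $\mathrm P(M_b<cL)\le C_pL^{-p}$ for some $c>0$ and every $p$. Hence $\|L/(1+M_b)\|_q\le C$, also at fixed $h$.

**The blocks are conditionally independent.** Let $A_{kk}$ be the diagonal entries of $A$ in the eigenbasis of $H$. Given $A$, the eigenvalues and eigenvectors have density proportional to

$$|\Delta(\lambda)|^\beta\exp\Big[-\frac1{2y}\sum_k\big(\lambda_k^2-2\lambda_kA_{kk}\big)\Big]\tag{C3}$$

with respect to Lebesgue and Haar measure.

Condition on $A$, on the eigenvalues, and on the spectral subspace of each block. This fixes $1_a$, $M_b$, $W_b$ and $Z_b$. The exponent in (C3) is a sum over blocks, so the eigenbases inside different blocks are independent. Let $d_b$ be the total variation distance between the conditional law of the basis in block $b$ and Haar measure.

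**Most blocks are nearly Haar distributed.** A density proportional to $e^\Psi$ has relative entropy at most $\langle\Psi\rangle-\langle\Psi\rangle_{\rm Haar}$, by Jensen's inequality. Put $\alpha_k=\langle A_{kk}\mid A,\lambda\rangle$, and let $\bar\lambda_b$ be the mean eigenvalue in block $b$. Pinsker's inequality gives

$$\langle d_b^2\mid A,\lambda\rangle\le\frac1y\sum_{k\in b}(\lambda_k-\bar\lambda_b)\alpha_k\le\frac{LM_b}y\Big(\max_{k\in b}\alpha_k-\min_{k\in b}\alpha_k\Big).$$

The first inequality applies to any group of eigenvalues. For a group of two it shows that $\alpha_k$ is nondecreasing in $\lambda_k$. Also $\langle\sum_k|\alpha_k|\rangle\le\langle\mathrm{Tr}|A|\rangle\le N^2$.

We split $\sum_b\langle M_bd_b^2\rangle$ into three parts.

- Blocks with $M_b>L^2$ contribute $O(NL^{-3})$, because $\|M_b\|_4\le CL$.
- At most $N/L^5$ blocks, on average, contain an index with $|\alpha_k|>NL^5$. Those with $M_b\le L^2$ contribute at most $NL^{-3}$.
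- In the remaining blocks the oscillations of $\alpha$ sum to at most $2NL^5$, by monotonicity. These blocks contribute at most $2NL^{10}/y=O(NL^{-3})$.

By symmetry between the sites, $\sum_b\langle W_bd_b^2\rangle=N^{-1}\sum_b\langle M_bd_b^2\rangle\le CL^{-3}$. By (C2), $\sum_b\langle1_aW_b^3\rangle\le CL^2/s^2$. The Cauchy-Schwarz inequality now gives

$$\sum_b\langle1_a\,d_bW_b^2\rangle\le\frac{C}{s\sqrt L}=o(1/s).\tag{C4}$$

**Haar averages.** Under Haar measure, the ratios $w_k/W_b$ in a block have the Dirichlet law with all parameters equal to $\theta$. The conditional mean of $|F|^2$ is at least the sum of the conditional variances of the blocks. The Dirichlet second moments and (C4) give

$$\Big\langle1_a\sum_kw_k^2\Big\rangle=(1+\theta)\sum_b\Big\langle\frac{1_aW_b^2}{\theta M_b+1}\Big\rangle+o(1/s),\tag{C5}$$

$$\langle1_aR(t)\rangle\ge\sum_b\Big\langle\frac{1_aW_b^2}{\theta M_b+1}\Big(1-\frac{|Z_b|^2}{M_b^2}\Big)\Big\rangle-o(1/s).\tag{C6}$$

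To evaluate the common sum, fix $h$ and put $x_b=(E_b-h)/s$. For bounded $x_b$, (A6) shows that the Herglotz function $\zeta\mapsto sG(E_b+L\zeta)$ approaches the constant $\mathcal G(x_b)$. The continuity theorem for Stieltjes transforms then gives $sW_b/L-\rho_h|\mathcal G(x_b)|^2\to0$ in probability.

Hence $s^2W_b^2/[L(\theta M_b+1)]$ approaches $\rho_h|\mathcal G(x_b)|^4/\theta$. Its $L^2$ norm is at most $C(1+|x_b|)^{-2}$, by (C2) and the bound on $L/(1+M_b)$. A Riemann sum of mesh $L/s$ and (A7) give

$$s\sum_b\Big\langle\frac{1_aW_b^2}{\theta M_b+1}\Big\rangle\to\frac\Omega\theta\int_J\rho\,dx.$$

With (C5), this proves the first limit in (12).

It remains to bound the term containing $Z_b$ in (C6). By $|Z_b|\le M_b$, the Cauchy-Schwarz inequality and symmetry between the sites, it is at most

$$\Big(\sum_b\Big\langle\frac{1_aW_b^3}{(\theta M_b+1)^2}\Big\rangle\Big)^{1/2}\Big(\sum_b\Big\langle\frac{W_b|Z_b|}{M_b}\Big\rangle\Big)^{1/2}\le\frac Cs\Big(\frac1N\sum_b\langle|Z_b|\rangle\Big)^{1/2}.$$

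So the second limit in (12) follows once we show that $\max_b\langle|Z_b|\rangle=o(L)$.

### C.4. Cancellation of the phases

If $t\to0$ with $t\ge L^{-1/2}$, then (A3) gives $\langle|Z_b|\rangle\le C(t^{-1}+L\sqrt t+\delta L)=o(L)$.

If $t\ge c>0$, we must exclude crystalline order of the levels. We adapt Mermin's argument [21]. For a smooth compactly supported real $\psi$, put $\psi_k=\psi(\lambda_k)$ and $\mathcal D=\sum_k\psi_k\,\partial/\partial\lambda_k$. Integration by parts in (C3), at fixed eigenvectors, gives $\langle\mathcal D\Psi\rangle=\langle\Psi S_\psi\rangle$, where

$$S_\psi=-\sum_k\psi'(\lambda_k)-\beta\sum_{k<l}\frac{\psi_k-\psi_l}{\lambda_k-\lambda_l}+\frac1y\sum_k\psi_k(\lambda_k-A_{kk}).$$

Taking $\Psi=S_\psi$ and using $\langle S_{\psi\psi'}\rangle=0$, we obtain

$$\langle S_\psi^2\rangle=\Big\langle\sum_k\psi'(\lambda_k)^2+\beta\sum_{k<l}\Big(\frac{\psi_k-\psi_l}{\lambda_k-\lambda_l}\Big)^2+\frac1y\sum_k\psi_k^2\Big\rangle.\tag{C7}$$

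Given $\epsilon'>0$, choose $\psi_0$ equal to $1$ on $[-1,1]$, supported in some interval $[-K,K]$, with

$$\iint\Big(\frac{\psi_0(x)-\psi_0(x')}{x-x'}\Big)^2dx\,dx'\le\epsilon'^2.$$

An average of many widely separated dilates of one cutoff function has this property. Indeed, the quadratic form is dilation invariant, and such dilates are almost orthogonal for it.

Put $\psi(\lambda)=\psi_0((\lambda-x)/\ell)$, with $\ell\ge1/\epsilon'$ large and fixed. Counts in unit intervals have bounded second moments. So the middle term of (C7) is bounded by a constant times an upper Riemann sum, of mesh $1/\ell$, for the double integral. The other two terms are at most $C_{\psi_0}(1/\ell+\ell/y)$. Hence $\|S_\psi\|_2\le C\epsilon'$ for large $N$, uniformly in $x$.

Let $\phi\ge0$ be smooth, supported in $[-1,1]$, with integral $1$. Put

$$Z(x)=\frac1\ell\sum_k\phi\Big(\frac{\lambda_k-x}\ell\Big)e^{-i\lambda_kt}.$$

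Then $\|Z(x)\|_q\le C$, and $\mathcal DZ(x)=-itZ(x)+O(1/\ell)$ in $L^q$. If $|x-x'|>(K+1)\ell$, then $\mathcal DZ(x')=0$. For such pairs, the choice $\Psi=Z(x)\overline{Z(x')}$ gives

$$t\,\big|\langle Z(x)\overline{Z(x')}\rangle\big|\le C\epsilon'.$$

Finally, $Z_b=\int_{I_b}Z(x)\,dx+O(\ell)$ in $L^2$. Therefore $\limsup\max_b\langle|Z_b|^2\rangle/L^2\le C\epsilon'/c$. Since $\epsilon'$ is arbitrary, the proof of (12) is complete.

## Appendix D. Critical limit for U-RPE

Here $s=y\to y_0\in(0,\infty)$, and we write $s$ also for the limit. Fix $t>0$ and let $a_1/N\to x$. Shift $u$ and $u'$ by $a_1$, and place them on the lines $\mathrm{Im}=\pm\eta$ with $2\eta<st$. Put

$$d=u-u',\qquad\tau=\sqrt s\,t,\qquad g=2\pi\rho(x)\sqrt s.$$

On these lines the average in (6) is $1+O(1/N)$ uniformly. Its $(N-1)$th power is therefore bounded, and dominated convergence applies to (4).

If $u$ and $u'$ lie on the same line, (6) tends to $1$. If $u$ lies on the line $\pm\eta$ and $u'$ on the opposite one, then

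$$N\Big\langle\frac1{u-a}-\frac1{u'-a}\Big\rangle\to\mp2\pi i\rho(x),$$

and (6) tends to $\exp[\pm g\tau(1+ist/d)]$.

Now integrate over $u'$ at fixed $d$. The terms with both variables on the same line vanish. The term with $u$ above and $u'$ below also vanishes, on closing the $d$-contour upwards. The remaining term gives

$$B_{pq}\to\frac{(-1)^{q-1}}{t^2}\binom{p+q-2}{p-1}\operatorname*{Res}_{d=0}\frac{e^{-\tau^2+itd-g\tau(1+ist/d)}}{d^{\,p+q-1}}\Big[1+\frac{s^2t^2}{(d+ist)^2}\Big].$$

Substitute $d=-ist\zeta$. The exponential becomes $e^{\tau^2(\zeta-1)+g\tau(1/\zeta-1)}=\langle\zeta^D\rangle$, and the bracket becomes $1-(1-\zeta)^{-2}$. For $0<|\zeta|<1$, the coefficient of $\zeta^n$ in their product is

$$\tilde c_n=\mathrm P(D=n)-\langle(n+1-D)_+\rangle=c_n-(n+1+g\tau-\tau^2).$$

In the variable $\tau$, the second derivative of the fidelity in (5) therefore tends, in the sense of distributions on $\tau>0$, to

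$$2\Big(\frac{\tilde c_2}{\tau^4}\Big)''+12\Big(\frac{\tilde c_3}{\tau^5}\Big)'+24\,\frac{\tilde c_4}{\tau^6}.\tag{D1}$$

The polynomials $n+1+g\tau-\tau^2$ cancel in this combination, so $\tilde c_n$ may be replaced by $c_n$. Then (D1) is exactly the second derivative of (14).

We have $c_n=O(\tau^{2n})$ and $c_2\sim\tau^4/2$ as $\tau\to0$, while $c_n=O(\tau^2)$ as $\tau\to\infty$. Hence $\mathcal R$ is bounded and $\mathcal R(0^+;g)=1$.

Average over $x\in J$. The windows in $a_1$ and in $h$ differ on an event of vanishing probability. By Appendix B, the limit of $\langle R(t)\rangle_J$ exists, is bounded and continuous, and equals $1$ at $t=0$. It differs from the right side of (15) by a bounded linear function that vanishes at $0$. That function is zero, which proves (15).

## References

[1] M. Schiulaz, E. J. Torres-Herrera and L. F. Santos, Phys. Rev. B **99**, 174313 (2019).

[2] N. Rosenzweig and C. E. Porter, Phys. Rev. **120**, 1698 (1960).

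[3] V. E. Kravtsov, I. M. Khaymovich, E. Cuevas and M. Amini, New J. Phys. **17**, 122002 (2015).

[4] E. Brézin and S. Hikami, Nucl. Phys. B **479**, 697 (1996).

[5] H. Kunz and B. Shapiro, Phys. Rev. E **58**, 400 (1998).

[6] K. Truong and A. Ossipov, arXiv:1609.03467.

[7] E. Bogomolny and M. Sieber, Phys. Rev. E **98**, 032139 (2018).

[8] P. von Soosten and S. Warzel, Lett. Math. Phys. **109**, 905 (2019).

[9] L. Benigni, Ann. Inst. H. Poincaré Probab. Statist. **56**, 2822 (2020).

[10] Y. V. Fyodorov, M. Shcherbina and T. Shcherbina, arXiv:2611.12858.

[11] M. Pino, J. Tabanera and P. Serna, arXiv:1904.02716.

[12] T. Čadež et al., arXiv:2404.05755.

[13] G. De Tomasi, M. Amini, S. Bera, I. M. Khaymovich and V. E. Kravtsov, SciPost Phys. **6**, 014 (2019).

[14] M. Hopjan and L. Vidmar, arXiv:2309.16005.

[15] T. Micklitz, A. Morningstar, A. Altland and D. A. Huse, arXiv:2206.00704.

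[16] A. K. Das and A. Ghosh, *Dynamical signatures of chaos to integrability crossover in $2\times2$ generalized random matrix ensembles*, arXiv:2010.16394.

[17] P. J. Forrester and E. M. Rains, Probab. Theory Relat. Fields **131**, 1 (2005).

[18] F. Wegner, Z. Phys. B **44**, 9 (1981).

[19] J.-M. Combes, F. Germinet and A. Klein, J. Stat. Phys. **135**, 201 (2009).

[20] S. Chatterjee, Probab. Theory Relat. Fields **138**, 305 (2007).

[21] N. D. Mermin, Phys. Rev. **176**, 250 (1968).
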